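\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{facs}[theo]{Facts}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ab}{\mathbf A}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title[The integral Hasse principle in pencils]{The integral Hasse principle in pencils of open degree four del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider pencils $f_1=0$, $f_2=k$ of affine degree four del Pezzo surfaces with a non-singular curve at infinity, where $f_1=0$ is a split quadric cone. We prove unconditionally that the integral Hasse principle holds for almost all integers $k$, also in the presence of congruence conditions. If the curve at infinity has a real point, then the integral points are Zariski dense on almost every locally soluble member. For a fixed split del Pezzo surface of degree three to seven, we deduce that the complement of a non-singular hyperplane section satisfies strong approximation for almost all denominators.
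\end{abstract}

\maketitle

\section{Introduction}

The integral Hasse principle for a system of equations asserts that solubility over $\R$ and over all the rings $\Z_p$ implies solubility over $\Z$. Two quadratic equations in four unknowns are a borderline case. The degrees add up to the number of variables, so the naive count predicts only a power of $\log B$ solutions of size at most $B$. Geometrically, a general such system defines the complement $U$ of a non-singular hyperplane section $D$ in a del Pezzo surface of degree four. This is a log $K3$ surface with a boundary of genus one, as is the surface $x^3+y^3+z^3=k$.

J.~Jahnel and D.~Schindler \cite{JS} investigated how integral points on $U$ can be obstructed. They exhibited algebraic and transcendental Brauer--Manin obstructions in the sense of \cite{CX}, and they introduced two kinds of obstruction at infinity. Their work raises the converse question of whether integral points exist when nothing of this sort prevents them.\medskip

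\noindent{\em Known existence results.}\smallskip

\noindent
Y.~Harpaz \cite{Ha} obtained sufficient conditions for integral points on certain log $K3$ surfaces fibred into conics, by a $2$-descent on the fibres. On average, D.\,R.~Heath-Brown and L.\,B.~Pierce \cite{HP} proved that a non-singular pair of quadratic forms in at least five variables represents almost all locally represented pairs of integers. They also showed that this statement can fail in four variables.

The closest earlier result is due to A.~Ghosh and P.~Sarnak \cite{GS}. They established the integral Hasse principle and Zariski density for almost all of the Markoff surfaces $x^2+y^2+z^2-xyz=k$. There the boundary is a triangle of lines, and their method requires a rational line at infinity. For sums of three cubes, where the boundary is non-singular, V.\,Y.~Wang \cite{Wa} derived the Hasse principle for almost all $k$ from the Ratios Conjectures and further hypotheses.\medskip

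\noindent{\em The results.}\smallskip

\noindent
We prove an unconditional theorem of this kind for one-parameter families of the surfaces studied in \cite{JS}. A statement holds for {\em almost all\/} integers if it fails for only $o(K)$ of those in $[-K,K]$.

\begin{theo}\label{A}
Let $f_1,f_2\in\Z[X_0,\dots,X_3]$ be quadratic polynomials whose leading forms define a non-singular curve $D\subset\Pb^3$. Suppose that $f_1=l_0l_3-l_1l_2$, for affine linear polynomials $l_i$ over $\Q$ with linearly independent linear parts. Put
$$U_k\colon\quad f_1=0,\quad f_2=k .$$
Fix $N\ge1$ and $\mathbf a\in\Z^4$. Then the following holds for almost all $k\in\Z$.

Assume that $U_k$ has a real point and, for every prime $p$, a $\Z_p$-valued point congruent to $\mathbf a$ modulo $N$. Then
\begin{enumerate}
\item $U_k$ has an integral point congruent to $\mathbf a$ modulo $N$.
\item If $D(\R)\neq\emptyset$, then these points are Zariski dense in $U_k$.
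\end{enumerate}
\end{theo}

The hypothesis on $f_1$ has a simple meaning. If a degree four del Pezzo surface contains a conic over $\Q$, then the plane of that conic lies on a quadric $l_0l_3=l_1l_2$ of rank four through the surface. Theorem~\ref{A} applies to every non-singular section by a hyperplane that misses the vertex of this quadric. In particular, over $\overline\Q$, a general pair of a surface and a hyperplane section is of this shape.

Part i) needs no assumption at infinity. It holds even if the sets $U_k(\R)$ are compact, so that the surfaces are strongly obstructed in the sense of \cite[Definition~2.2]{JS}. As a special case, every non-singular form of bidegree $(2,2)$, definite or not, represents almost all integers that it represents locally.

The second theorem concerns a single surface, and it includes cubic surfaces.

\begin{theo}\label{B}
Let $X\subset\Pb^d_\Q$ be an anticanonically embedded del Pezzo surface of degree $3\le d\le7$, all of whose lines are defined over $\Q$. Suppose that its section by the hyperplane $X_d=0$ is non-singular. Fix $N\ge1$ and $\mathbf a\in\Z^{d+1}$. Then, for almost all $n\in\Z$, the conditions
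$$x \text{ is primitive},\qquad (x_0:\ldots:x_d)\in X,\qquad x_d=n,\qquad x\equiv\mathbf a \pmod N$$
have a solution in $\Z^{d+1}$ as soon as they have one in $\Z_p^{d+1}$ for every $p$.
\end{theo}

Strong approximation off $\{\infty\}$ for $X\setminus\{X_d=0\}$ is equivalent to the same assertion for all $N$, $\mathbf a$ and {\em all\/} $n\neq0$. In this sense, it holds for almost all denominators.

These theorems do not decide whether the Brauer--Manin obstruction is the only one for a given $k$ or $n$. They give no rate for the exceptional set, and they do not cover surfaces without a rational conic.\medskip

\noindent{\em The method.}\smallskip

\noindent
The cone $f_1=0$ is swept out by planes, and on each of them $f_2$ is a binary quadratic polynomial. The number of representations of $k$ coming from all planes together has unbounded mean, and we show that its variance is at most of the order of the mean. This strategy is that of Ghosh and Sarnak \cite{GS}, who build on work of J.~Bourgain and E.~Fuchs \cite{BF}. From \cite{HP}, we take the observation that a mean square over the minor arcs may be enlarged to overlapping arcs, so that only complete exponential sums occur. Zariski density comes from Pell equations, as in \cite{Be} and \cite{HT}.

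In our situation, the planes are indexed by $\Pb^1(\Q)$ and their discriminants are the values of a binary quartic form. The main difficulty arises when $f_2$ is homogeneous about the vertex. The Kloosterman sums then degenerate, and the cancellation has to come from quadratic characters. We obtain it from the large sieve, after using a theorem of Heath-Brown \cite{HB} to show that almost all planes belong to different quadratic fields.

Section~\ref{cone} contains the geometry and the general form of the main theorem. Sections~\ref{disc} and~\ref{sums} prepare the mean square estimate of Section~\ref{minor}. The theorems are proved in Section~\ref{proofs}, and Section~\ref{exs} gives examples.

\section{The cone and its planes}\label{cone}

Let $Y\subset\Ab^4$ be the cone $X_0X_3=X_1X_2$. For $\tau=(s,t)$ and $v=(v_1,v_2)$, put
$$\tau\otimes v=(sv_1,sv_2,tv_1,tv_2)\in Y .$$
Every point of $Y$ over $\Z$ or $\Z_p$ is of this form, with $\tau$ primitive and $v$ integral.

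We fix $g=G+L$, for an integral quadratic form $G$ and an integral linear form $L$, and assume that $D=\{X_0X_3-X_1X_2=G=0\}\subset\Pb^3$ is a non-singular curve. From now on, $U_k=Y\cap\{g=k\}$. Write
$$F(\tau,v)=F_\tau(v)=G(\tau\otimes v),\qquad g_\tau(v)=g(\tau\otimes v),$$
so that $D$ is the curve $F=0$ in $\Pb^1\times\Pb^1$. Let $H_\tau$ be the Hessian matrix of $F_\tau$ and $\Delta(\tau)=-\det H_\tau$ its discriminant. Let $\Delta^*(v)$ be the discriminant of $F(\,\cdot\,,v)$. If $\Delta(\tau)\ne0$, then
$$g_\tau(v)=F_\tau(v-v_\tau)+\rho(\tau)$$
for a unique {\em centre\/} $v_\tau$. The point $\tau\otimes v_\tau$ and the number $\rho(\tau)$ depend only on $(s:t)$. For integral $\tau$, the denominators of $v_\tau$ and $\rho(\tau)$ divide $\Delta(\tau)$.

\begin{facs}\label{facts}\leavevmode
\begin{enumerate}
\item The quartic forms $\Delta$ and $\Delta^*$ have no repeated factor. For primitive $\tau$, over $\Z$ or $\Z_p$, the gcd of the entries of $H_\tau$ divides a fixed positive integer.
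\item For all but finitely many $k$, the closure of $U_k$ in $\Pb^4$ is a del Pezzo surface of degree four.
\item If $L\neq0$, then the rational function $\rho$ on $\Pb^1$ is non-constant.
\end{enumerate}
\end{facs}

\begin{proof}
i) A non-singular curve of bidegree $(2,2)$ is irreducible of genus one. Hence both projections are double covers with four simple branch points. As $D$ contains no fibre, the entries of $H_\tau$ have no common zero on $\Pb^1$. This bounds their gcd.

ii) The closure is non-singular along its non-singular hyperplane section $D$. Elsewhere, it can be singular only if $k=0$ or $k$ is one of the finitely many critical values of $g$ on $Y\setminus\{0\}$.

iii) If $L\ne0$, then $v_{(1,u)}\ne0$ for all but finitely many $u$, so the points $(1,u)\otimes v_{(1,u)}$ trace out a curve. The $v$-derivatives of $g((1,u)\otimes v)$ vanish along it. If $\rho$ were constant, then so would the $u$-derivative. The closure of $U_\rho$ would then be singular along a curve, and this curve would meet $D$. That is impossible.
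\end{proof}

\begin{defi}\label{defs}\leavevmode
\begin{enumerate}
\item A {\em system of local conditions\/} is a family $\Omega=(\Omega_p)$ of open and closed subsets $\Omega_p\subset Y(\Z_p)$ with the following property. There is a finite union $Z\subset Y$ of rational lines through the vertex such that, for all large $p$, the set $\Omega_p$ contains every point whose reduction is not on $Z$. We say that $\Omega$ has {\em level\/} $N$ if each $\Omega_p$ is a union of classes modulo $N\Z_p^4$.
\item An integer $k$ is {\em admissible\/} if $U_k(\R)\ne\emptyset$ and $k\in g(\Omega_p)$ for all $p$.
\item An integral point $\tau\otimes v\ne0$ is {\em hyperbolic\/} if $\Delta(\tau)$ is a positive non-square, $v\ne v_\tau$, and $F_\tau$ and $\Delta^*$ have no common factor.
\end{enumerate}
\end{defi}

Both theorems of the introduction will be deduced from the next one.

\begin{theo}\label{main}
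Let $\Omega$ be a system of local conditions and $n_0\ge0$. For almost all $k$, the following holds. If $k$ is admissible, then $U_k$ has more than $n_0$ integral points lying in every $\Omega_p$. If $D(\R)\ne\emptyset$, then these may be chosen hyperbolic.
\end{theo}

\begin{lem}\label{dense}
Suppose that $k\ne0$, that the closure of $U_k$ is non-singular, and that $\tau\otimes v\in U_k$ is hyperbolic. Then, for every $N$, the integral points congruent to $\tau\otimes v$ modulo $N$ are Zariski dense in $U_k$.
\end{lem}

\begin{proof}
Consider an integral binary quadratic polynomial of positive non-square discriminant $\delta$. By Pell's equation, its leading form has an automorph of infinite order that is congruent to the identity modulo $N\delta$. Let it act about the centre. This shows that a value taken at an integral point other than the centre is taken infinitely often in the same class modulo $N$.

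Thus the conic $C\colon g_\tau=k$ contains integral points $v_j\equiv v \pmod N$ with $|v_j|\to\infty$. Their directions accumulate only at the two real roots $\xi$ of $F_\tau$. The form $F(\,\cdot\,,\xi)$ has the real zero $\tau$, and $\Delta^*(\xi)\ne0$. Hence $\Delta^*(\xi)>0$, and $\Delta^*(v_j)>0$ for large $j$.

The conic $C$ is non-singular, since $k-\rho(\tau)=F_\tau(v-v_\tau)\ne0$, and it misses the origin. Of the four lines $\Delta^*=0$, none is parallel to an asymptote of $C$ and at most two are tangent to $C$. So the double cover $z^2=\Delta^*$ of $C$ has at least four branch points, and positive genus. By Siegel's theorem, only finitely many $\Delta^*(v_j)$ are squares.

Finally, the centre of $g$ on the plane $\{\tau'\otimes v_j\}$, as a point of $Y$, depends only on the direction of $v_j$, and continuously near $\xi$. It stays bounded, whereas $\tau\otimes v_j$ does not. For large $j$, the first paragraph therefore applies to $\tau'\mapsto g(\tau'\otimes v_j)$. We obtain infinitely many curves on the irreducible surface $U_k$, each with infinitely many of the required points.
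\end{proof}

\section{Discriminants and characters}\label{disc}

\subsubsection*{The choice of planes}
Call a bounded open interval $I\subset\R$ {\em suitable\/} if
\begin{itemize}
\item for $u\in\overline I$, one has $\Delta(1,u)\ne0$, and $F_{(1,u)}$ is coprime to $\Delta^*$,
\item no automorphism of $\Pb^1_{\mathbb C}$ permuting the roots of $\Delta$ maps a point of $I$ to a different point of $I$,
\item the function $\rho(1,u)$ is injective on $I$, in the case that $L\ne0$.
\end{itemize}
These automorphisms form a finite group. By Facts~\ref{facts}, all but finitely many real numbers thus have a suitable neighbourhood.

In Sections \ref{disc} to \ref{minor}, we fix a suitable $I$, a system $\Omega$ of level $N$, and two smooth functions with values in $[0,1]$,
$$w\in C_c^\infty\bigl(I\times(\R^2\setminus\{0\})\bigr),\qquad \psi\in C_c^\infty\bigl((1,R)\bigr).$$
We let $K\to\infty$ and put
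$$B=K^{1/2},\qquad T=K^{1/500},\qquad \Lambda=\int\psi(s)\,\frac{ds}s .$$
Unless stated otherwise, implied constants may depend on all the fixed data and on an arbitrarily small $\eps>0$. Let $\T_0$ be the set of primitive $(s,t)\in\Z^2$ with $T\le s\le RT$ and $t/s\in I$.

We use several times that a lattice of index $m$ in $\Z^2$ contains $O(1+V^2/m)$ primitive vectors of length at most $V$ \cite[Lemma~1]{HB}.

\begin{lem}\label{count}\leavevmode
\begin{enumerate}
\item There are $O(m^\eps(1+T^2/m))$ vectors $\tau\in\T_0$ with $m\mid\Delta(\tau)$.
\item Uniformly in the integer $n\ne0$, there are $O(T^{3/2}\log T)$ vectors $\tau\in\T_0$ for which $n\Delta(\tau)$ is a square.
\end{enumerate}
\end{lem}

\begin{proof}
i) Having no repeated factor, $\Delta$ has $O(m^\eps)$ roots in $\Pb^1(\Z/m\Z)$. Each defines a lattice of index $m$.

ii) We may take $n$ squarefree, and then $n\ll T^4$ unless the set is empty. For large $p\nmid n$, the Hasse bound shows that $n\Delta(\tau)$ is a non-residue for at least a third of the classes $\tau$ modulo $p$. There are $\gg T^{1/2}/\log T$ such primes up to $T^{1/2}$. The two-dimensional large sieve \cite[\S12.1]{Se} bounds the number of $\tau$ by $O(T^2)$ divided by the number of these primes.
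\end{proof}

\begin{lem}\label{fields}
There is a subset $\T\subset\T_0$ with $\#(\T_0\setminus\T)\ll T^{2-1/25}$ and the following properties. For $\tau\in\T$, the number $\Delta(\tau)$ is not a square. For $\tau\ne\tau'$ in $\T$, the squarefree part of $\Delta(\tau)\Delta(\tau')$ does not divide $2N$.
\end{lem}

\begin{proof}
First remove those $\tau$ for which $\Delta(\tau)$ is a square or is divisible by $d^2$ for some $d>T^{1/20}$. The range $d\le T^{15/8}$ accounts for $O(T^{2-1/20+\eps})$ vectors, by Lemma~\ref{count}.i). In the other cases, $\Delta(\tau)$ is $n$ times a square with $n\ll T^{1/4}$, and Lemma~\ref{count}.ii) gives $O(T^{7/4+\eps})$.

If two remaining vectors $\tau\ne\tau'$ violate the second property, then
\begin{equation}\label{quartic}
n_2d'^2\Delta(\tau)=n_1d^2\Delta(\tau')
\end{equation}
for some $n_1,n_2\mid 2N$ and $d,d'\le T^{1/20}$. This is a non-singular quartic surface in $\Pb^3$. By \cite[Theorem~10]{HB}, such a surface has $O(T^{16/9+\eps})$ rational points of height $O(T)$ outside its lines, uniformly in the coefficients.

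A line on \eqref{quartic} is a plane in $\mathbb C^2\oplus\mathbb C^2$. If neither projection of this plane is injective, then it is a sum of two lines on which $\Delta$ vanishes, so it does not contain $(\tau,\tau')$. Otherwise it is the graph of a linear map that takes $\Delta$ to a non-zero multiple of itself. This map is invertible, as $\Delta$ is not a fourth power. Since $I$ is suitable, the graph does not contain $(\tau,\tau')$ either.

Hence there are $O(T^{1/10+16/9+\eps})$ offending pairs. We remove their members, too.
\end{proof}

\subsubsection*{Character sums}
For a Dirichlet character $\chi$, an integer $1\le M\ll T^8$, and $1\le y<y'\le K$, put
$$\Sigma_\chi(y,y')=\sum_{y<n\le y',\ (n,M)=1}\frac{\chi(n)\varphi(n)}{n^2}.$$

\begin{lem}\label{char}\leavevmode
\begin{enumerate}
\item If $\chi$ is non-principal of modulus $O(T^8)$, then $\Sigma_\chi(y,y')\ll T^{8+\eps}/y$.
\item There is an $\eta>0$ such that, with $O(T^{1/4})$ exceptions, the non-principal primitive characters of conductor $O(T^8)$ satisfy $\Sigma_\chi(y,y')\ll T^{-\eta}$ for all $M$ and all $y'>y\ge T^{1/100}$.
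\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be the multiplicative function supported on squarefree numbers with $\lambda(p)=-1$ for $p\mid M$ and $\lambda(p)=-1/p$ otherwise. Then
\begin{equation}\label{conv}
\sum_{n\le x,\ (n,M)=1}\chi(n)\frac{\varphi(n)}n=\sum_{d\le x}\lambda(d)\chi(d)\sum_{m\le x/d}\chi(m),
\end{equation}
and $\sum_{d\le K}|\lambda(d)|\ll T^\eps$.

i) The inner sum is $O(T^8)$ by periodicity. Now sum by parts.

ii) We use the classical device, going back to Linnik, of applying the large sieve to a high power. We claim that, for small $\kappa>0$ and with $O(T^{1/4})$ exceptions,
$$\sum_{m\le x}\chi(m)\ll x^{1-\kappa}\qquad\text{for all }x\ge T^{1/200}.$$
For $x\ge T^5$, this follows from the P\'olya--Vinogradov inequality. Below $T^5$, it suffices to consider the $O(T^{5\kappa+\eps})$ members $x$ of a geometric progression of ratio $1+T^{-5\kappa}$. Put $j=3200$, so that $x^j\ge T^{16}$. The large sieve for primitive characters \cite[Theorem~7.13]{IK} and the divisor bound give
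$$\sum_\chi\Big|\sum_{m\le x}\chi(m)\Big|^{2j}\ll(T^{16}+x^j)\,x^jT^\eps\ll x^{2j}T^\eps .$$
For each $x$, the sum thus exceeds $x^{1-\kappa}$ for only $O(T^{10j\kappa+\eps})$ characters. This proves the claim when $(10j+5)\kappa<1/4$.

For a non-exceptional $\chi$, we get $\sum_{m\le x}\chi(m)\ll x^{1-\kappa}T^{\kappa/200}$ for all $x\ge1$. By \eqref{conv} and partial summation, $\Sigma_\chi(y,y')\ll T^{\kappa/200+\eps}y^{-\kappa}\ll T^{-\kappa/200+\eps}$.
\end{proof}

\section{Exponential sums and local densities}\label{sums}

\subsubsection*{The generating function}
Put $e(x)=e^{2\pi ix}$ and
$$\theta_\tau(\alpha)=\psi\Big(\frac sT\Big)\sum_{v\in\Z^2,\ \tau\otimes v\in\Omega}w\Big(\frac ts,\frac{sv}B\Big)\,e\bigl(\alpha g_\tau(v)\bigr),\qquad \Theta=\sum_{\tau\in\T}\theta_\tau .$$
Each integral point of $Y$ occurs in $\Theta$ at most once, with a weight in $[0,1]$.

Let $e_p$ be the character of $\Q_p/\Z_p$ normalised by $\prod_pe_p(x)=e(x)$ for $x\in\Q$. Define
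\begin{align*}
S_{\tau,p}(b,z)&=\int_{v\in\Z_p^2,\ \tau\otimes v\in\Omega_p}e_p\bigl(bg_\tau(v)+z\cdot v\bigr)\,dv,\qquad S_\tau=\prod_pS_{\tau,p},\\
J_u(\gamma,z)&=\int_{\R^2}w(u,y)\,e\Big(\gamma F_{(1,u)}(y)+\frac\gamma B\,L((1,u)\otimes y)-z\cdot y\Big)\,dy .
\end{align*}
For $(a,q)=1$, Poisson summation modulo $qN$ gives
\begin{equation}\label{poisson}
\theta_\tau\Big(\frac aq+\frac\gamma K\Big)=\psi\Big(\frac sT\Big)\frac K{s^2}\sum_{c\in\Z^2}S_\tau\Big(\frac aq,\frac c{qN}\Big)\,J_{t/s}\Big(\gamma,\frac{Bc}{sqN}\Big).
\end{equation}

\begin{lem}\label{int}
There is a constant $C_0$ such that, for every $A>0$,
\begin{enumerate}
\item $J_u(\gamma,z)\ll_A|z|^{-A}$ if $|z|\ge C_0(1+|\gamma|)$,
\item $J_u(\gamma,0)\ll_A(1+|\gamma|)^{-A}$, and likewise for its derivatives with respect to $u$ and to the parameter $1/B$,
\item $\int_\R|J_u(\gamma,z)|^2\,d\gamma\ll(1+|z|)^{-1}$.
\end{enumerate}
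\end{lem}

\begin{proof}
The gradient of the phase is $\gg|z|$ in i). It is $\gg|\gamma|$ in ii), since $F_{(1,u)}$ is non-degenerate and $y$ is bounded away from $0$. Both parts follow by integration by parts. The Fourier transform of $e(\gamma F_{(1,u)})$ has absolute value $O(|\gamma|^{-1})$, so $J_u(\gamma,z)\ll(1+|\gamma|)^{-1}$ uniformly in $z$. Together with i), this gives iii).
\end{proof}

\subsubsection*{Complete sums}
Write $(z_1,z_2)^\perp=(z_2,-z_1)$.

\begin{lem}\label{gauss}
Let $\tau\in\Z_p^2$ be primitive, and let $b\in\Q_p$ have valuation $-j\le0$.
\begin{enumerate}
\item One has $|S_{\tau,p}(b,z)|\le C_p\,p^{-j}(p^j,\Delta(\tau))^{1/2}$, where $C_p=1$ for all large $p$.
\item If $p\nmid2N\Delta(\tau)$ and $z\in p^{-j}\Z_p^2$, then
$$S_{\tau,p}(b,z)=p^{-j}\Big(\frac{\Delta(\tau)}{p^j}\Big)\,e_p\Big(b\rho(\tau)+z\cdot v_\tau+\frac{F_\tau(z^\perp)}{b\,\Delta(\tau)}\Big).$$
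\end{enumerate}
\end{lem}

\begin{proof}
i) Split $v$ into classes modulo $N$ and take the squared absolute value of each integral. It is at most $p^{-2j}$ times the order of the kernel of $N^2H_\tau$ modulo $p^j$. By Facts~\ref{facts}.i), the first elementary divisor of $H_\tau$ divides a fixed integer. The second divides $\Delta(\tau)$.

ii) Complete the square. The Gauss sum modulo $p^j$ of a binary form with unit discriminant $\Delta$ is $(\frac\Delta{p^j})p^j$.
\end{proof}

For $\tau,\tau'\in\T$ and $c,c'\in\Z^2$, we need the sums
$$A(q)=\sum_{a\bmod q,\ (a,q)=1}S_\tau\Big(\frac aq,\frac c{qN}\Big)\overline{S_{\tau'}\Big(\frac aq,\frac{c'}{qN}\Big)} .$$
Abbreviate $\Delta=\Delta(\tau)$ and $\Delta'=\Delta(\tau')$, and put
$$M=2N|\Delta\Delta'|,\qquad h=\rho(\tau)-\rho(\tau'),\qquad h^*=\frac{F_\tau(c^\perp)}\Delta-\frac{F_{\tau'}(c'^\perp)}{\Delta'} .$$
Factor $q=q_1q_2$, where $q_1$ is composed of primes dividing $M$ and $(q_2,M)=1$. By Rankin's trick, there are $O(T^\eps)$ possible $q_1\le B$.

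\begin{lem}\label{Aq}
Let $|c|,|c'|\le T^2$. Then $A(q)=A^\flat(q)A^\sharp(q)$, with the following properties.
\begin{enumerate}
\item One has $A^\flat(q)\ll(q_1,\Delta)^{1/2}(q_1,\Delta')^{1/2}/q_1$ and $|A^\sharp(q)|\le1/q_2$. In particular, $\sum_{q\le B}|A(q)|\ll T^\eps$.
\item If $(h,h^*)\ne(0,0)$, then $\sum_{y<q_2\le B}|A^\sharp(q_1q_2)|\ll T^\eps y^{-1/2}$ for $y\ge1$.
\item If $\tau\ne\tau'$ and $h=h^*=0$, then $A^\sharp(q)=(\frac{\Delta\Delta'}{q_2})\varphi(q_2)/q_2^2$, and $A^\flat(q)$ depends only on $q_1$ and on $q_2$ modulo $N$.
\item If $c=c'=0$, then $A^\flat(q)$ depends only on $q_1$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $A(q)=\prod_pA_p$, where
$$A_p=\sum_bS_{\tau,p}\Big(b,\frac c{qN}\Big)\overline{S_{\tau',p}\Big(b,\frac{c'}{qN}\Big)} .$$
Here $p^j\,\|\,q$, and $b$ runs over the elements of exact order $p^j$ in $\Q_p/\Z_p$. Let $A^\flat$ be the product over $p\mid M$ and $A^\sharp$ the rest. Then iv) is clear and i) follows from Lemma~\ref{gauss}. For the last assertion of i), use $\sum_{q\le B}(q,\Delta)/q\ll T^\eps$.

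For $p\mid q_2$, Lemma~\ref{gauss}.ii) gives
$$A_p=p^{-2j}\Big(\frac{\Delta\Delta'}{p^j}\Big)\,e_p\Big(\frac{c\cdot v_\tau-c'\cdot v_{\tau'}}{qN}\Big)\sum_be_p\Big(bh+\frac{h^*}{bq^2N^2}\Big).$$
The last sum is a Kloosterman sum modulo $p^j$. Let $n\ne0$ be the numerator of $h$ or of $h^*$, so that $n\ll T^{O(1)}$. Weil's bound \cite[Corollary~11.12]{IK} yields $A^\sharp(q)\ll q_2^{-3/2+\eps}(q_2,n)^{1/2}$, and ii) follows.

In iii), the suitability of $I$ forces $L=0$. Then $v_\tau=v_{\tau'}=0$, which gives the formula for $A^\sharp$. Let $p\mid M$, and let $\mu\in\Z_p^*$ be congruent to $1$ modulo $N\Z_p$. The substitution $v\mapsto\mu v$ shows that $S_{\tau,p}(b,z)=S_{\tau,p}(\mu^2b,\mu z)$. As $b\mapsto\mu^2b$ permutes the terms of $A_p$, the factor $A_p$ does not change when $q$ is replaced by $q/\mu$.
\end{proof}

\subsubsection*{Local densities}
Restrict the Haar measure of $\Z_p^4$ to the pairs $(\tau,v)$ with $\tau$ primitive and $\tau\otimes v\in\Omega_p$, and push it forward to $\Z_p$ under $g(\tau\otimes v)$. In the next lemma, $\Omega$ may be any system of local conditions.

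\begin{lem}\label{dens}
This measure has a density $\sigma_p\in L^2(\Z_p)$. The product $\prod_p\sigma_p$ converges almost everywhere on $\widehat\Z$, and it is positive almost everywhere on $\prod_pg(\Omega_p)$. If $\Omega$ has a level, then the product also converges in $L^2(\widehat\Z)$.
\end{lem}

\begin{proof}
The primitive $\tau$ with $p^i\mid\Delta(\tau)$ have measure $O(p^{-i})$. By Lemma~\ref{gauss}.i), the Fourier coefficients at the frequencies of order $p^j$ are therefore $O(p^{-j})$. Their squares add up to $O(p^{-j})$, so $\sigma_p\in L^2$ exists.

Let $\sigma_p^0$ be the density belonging to $\Omega_p=Y(\Z_p)$. It has mean $1-p^{-2}$, and for it the bounds just given are uniform in $p$. For large $p$ and $p\nmid a$, Lemma~\ref{gauss} shows that its coefficient at $a/p$ is
$$\frac{p-1}{p^3}\sum_{u\bmod p,\ p\nmid\Delta(1,u)}\Big(\frac{\Delta(1,u)}p\Big)\,e_p\Big(\frac{a\rho(1,u)}p\Big)+O(p^{-3/2}).$$
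Since $\Delta(1,u)$ has a simple root, the sum is $O(p^{1/2})$ by Weil's bound for mixed character sums \cite{CM}. Altogether, $\|\sigma_p^0-1\|_2^2\ll p^{-2}$. This proves the convergence in $L^2$.

The $\sigma_p^0$ are independent random variables on $\widehat\Z$. By Kolmogorov's theorem, $\sum(\sigma_p^0-1)$ converges almost everywhere, and so does $\sum(\sigma_p^0-1)^2$. The functions $\sigma_p^0-\sigma_p\ge0$ have mean $O(p^{-2})$, since $Z$ has codimension two in $Y$. Their sum converges almost everywhere, too. Hence, almost everywhere, $\prod\sigma_p$ converges and vanishes only if one of its factors does.

Finally, let $k\in g(\Omega_p)$ be neither $0$ nor a critical value of $g$ on $Y\setminus\{0\}$. Then $(\tau,v)\mapsto g(\tau\otimes v)$ is a submersion at a point above $k$. As $\Omega_p$ is open, $\sigma_p$ is positive almost everywhere near $k$.
\end{proof}

The map $(u,y)\mapsto F_{(1,u)}(y)$ is a submersion on the support of $w$. So it takes $w\,du\,dy$ to a measure with a density $\sigma_\infty\in C_c^\infty(\R)$, which is positive on the image of $\{w>0\}$. We put $\sigma=\sigma_\infty\prod_p\sigma_p$. For a function on $\R\times\widehat\Z$, we write
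$$\widehat\sigma(\gamma,a/q)=\int\sigma(x,k)\,e(\gamma x+ak/q)\,dx\,dk .$$

\section{The mean square over the minor arcs}\label{minor}

Let $\mathfrak M_P\subset\R/\Z$ be the set of all $a/q+\gamma/K$ with $q\le P$ and $|\gamma|\le P$. Let $\mathfrak m_P$ be its complement.

\begin{prop}\label{key}\leavevmode
\begin{enumerate}
\item For fixed $P$, one has $\Theta(a/q+\gamma/K)=K\Lambda\,\widehat\sigma(\gamma,a/q)+o(K)$, uniformly on $\mathfrak M_P$.
\item There is a constant $C$, depending on $g$, $I$ and $w$, but not on $\psi$ or $\Omega$, such that
$$\limsup_{P\to\infty}\ \limsup_{K\to\infty}\ \frac1K\int_{\mathfrak m_P}|\Theta(\alpha)|^2\,d\alpha\le C\Lambda .$$
\end{enumerate}
\end{prop}

What matters is that the bound in ii) is of order $\Lambda$ and not $\Lambda^2$. It comes from pairs of points on the same plane, which we count first.

\begin{lem}\label{diag}
For large $K$, one has $\sum_{\tau\in\T}\int_0^1|\theta_\tau|^2\ll K\Lambda$, with an implied constant independent of $\psi$ and $\Omega$.
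\end{lem}

\begin{proof}
In this proof, no implied constant depends on $\psi$ or $\Omega$. Put $V=B/s$. Since $\sum_\tau\psi(s/T)/s^2\ll\Lambda$ for large $K$, it suffices to show that $g_\tau(v)=g_\tau(v')$ has $O(V^2)$ solutions with $v,v'\ll V$.

For $v\ne v'$, write $v-v'=nr$, with $r$ primitive and $1\le n\ll V/|r|$. The equation puts $v+v'$ on a line with normal vector $H_\tau r$, and $|H_\tau r|\asymp s^2|r|$. Let $d(r)$ be the gcd of the entries of $H_\tau r$. The line has $O(1+Vd(r)/(s^2|r|))$ relevant points. Summing over $n$ and $r$, we are left to prove that
\begin{equation}\label{rsum}
\sum_{r\ll V\ \text{primitive}}\frac{d(r)}{s^2|r|^2}\ll1 .
\end{equation}
Each single term is $O(1)$, because $d(r)\ll s^2|r|$.

The entries of $H_\tau r$ are quadratic forms in $\tau$, and $d(r)$ divides their resultant. This is a quartic form in $r$. It vanishes only on the kernels of the four singular matrices $H_\tau$. Apart from $O(1)$ vectors $r$, we thus have $d(r)\ll|r|^4$. So the range $|r|\le s^{1/4}$ contributes $O(1)$.

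Now let $W<|r|\le2W$, with $W\ge s^{1/4}$. As $r$ is primitive, $d=d(r)$ divides $\Delta(\tau)$. By Facts~\ref{facts}.i), the condition $H_\tau r\equiv0\pmod d$ defines a lattice of index $\gg d$. A given $d\ll s^2W$ therefore contributes
$$\ll\frac d{s^2W^2}\Big(1+\frac{W^2}d\Big)\ll\frac1W+\frac1{s^2}.$$
There are $O(s^\eps)$ divisors $d$ and $O(\log s)$ dyadic values of $W$. This proves \eqref{rsum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Dirichlet's theorem, the arcs $a/q+\gamma/K$ with $q\le B$, $(a,q)=1$ and $|\gamma|\le B/q$ cover $\R/\Z$. Each point is covered a bounded number of times, since the pairs $(a,q)$ in question are primitive vectors in a parallelogram of area $4$ centred at the origin. For functions of $(a,q,\gamma)$, we use the norm
$$\|f\|^2=\frac1K\sum_{q\le B}\ \sum_{a\bmod q,\ (a,q)=1}\ \int_{|\gamma|\le B/q}|f|^2\,d\gamma .$$
Let $\|f\|_P^2$ be the part with $\max(q,|\gamma|)>P$.

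Write $\theta_\tau=E_\tau+E_\tau'$, where $E_\tau$ is the term $c=0$ in \eqref{poisson}. Put $E=\sum_{\tau\in\T}E_\tau$ and $E'=\sum_{\tau\in\T}E'_\tau$. Then
\begin{equation}\label{split}
\int_{\mathfrak m_P}|\Theta|^2\le2\|E\|_P^2+2\|E'\|^2 .
\end{equation}

\noindent{\em First step. The zero frequency, for $q\le T^{1/50}$.}
We claim that
\begin{equation}\label{small}
E(a,q,\gamma)=K\Lambda\,\widehat\sigma(\gamma,a/q)+O\bigl(KT^{-1/25}(1+|\gamma|)^{-1}\bigr).
\end{equation}
By Lemmas \ref{fields} and \ref{int}.ii), we may replace $\T$ by $\T_0$, and $J_u$ by the integral $J^0_u$ in which $L$ is omitted. What remains is
$$KT^{-2}\sum_{\tau\ \text{primitive}}S_\tau(a/q,0)\,\Phi(\tau/T),\qquad\Phi(s,t)=\psi(s)s^{-2}J^0_{t/s}(\gamma,0).$$
The function $\Phi$ has $C^1$-norm $O((1+|\gamma|)^{-1})$. The factor $S_\tau(a/q,0)$ is bounded by $1$ and periodic in $\tau$ modulo $qN$. We remove the primitivity by M\"obius inversion and compare with an integral in each residue class. This gives $K\int\Phi$ times the integral of $S_\tau(a/q,0)$ over the primitive vectors of $\widehat\Z^2$, with an error $O(Kq^2T^{-1+\eps}(1+|\gamma|)^{-1})$. Since $\int\Phi=\Lambda\,\widehat\sigma_\infty(\gamma)$, this is \eqref{small}.

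On $\mathfrak M_P$, the sum $E'$ is negligible by Lemma~\ref{int}.i). So \eqref{small} proves i). Furthermore, the error term in \eqref{small} contributes $O(KT^{-1/25})$ to $\|E\|_P^2$. The main term contributes at most $K\Lambda^2$ times a tail of $\sum\int|\widehat\sigma|^2$. As $\sigma\in L^2$, that tail tends to $0$ for $P\to\infty$.\smallskip

\noindent{\em Second step. The zero frequency, for $q>T^{1/50}$.}
Extend the integral over $\gamma$ to $\R$ and expand the square. The contribution to $\|E\|^2$ is
\begin{equation}\label{mid}
\ll\frac K{T^4}\sum_{\tau,\tau'\in\T}\Big|\sum_{T^{1/50}<q\le B}A(q)\Big|,\qquad\text{with }c=c'=0 .
\end{equation}
Let $\chi$ be the primitive character of $\Q(\sqrt{\Delta\Delta'})$. Call the pair $(\tau,\tau')$ {\em bad\/} if $\tau=\tau'$, or $(\Delta,\Delta')>T^{1/200}$, or $\chi$ is an exception in Lemma~\ref{char}.ii). Fixing $\tau$ and applying Lemma~\ref{count} to $\tau'$, we find
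$$O\bigl(T^2+T^{4-1/200+\eps}+T^{2+1/4+3/2+\eps}\bigr)$$
bad pairs. By Lemma~\ref{Aq}.i), they contribute $o(K)$.

Consider any other pair. As $(q_1,\Delta)(q_1,\Delta')\le q_1(\Delta,\Delta')$, we have $A^\flat(q)\ll T^{-1/400}$ for $q_1>T^{1/100}$. These $q$ contribute $O(T^{-1/400+\eps})$ to the inner sum. For each $q_1\le T^{1/100}$, the factor $A^\flat$ is $O(1)$ and independent of $q_2$, while $q_2$ runs through an interval above $T^{1/100}$. If $h\ne0$, then Lemma~\ref{Aq}.ii) saves a power of $T$. If $h=0$, then the sum over $q_2$ is some $\Sigma_\chi(y,y')$, and Lemma~\ref{char}.ii) does so. Hence \eqref{mid} is $o(K)$.

The first two steps show that $\limsup_P\limsup_K\|E\|_P^2/K=0$.\smallskip

\noindent{\em Third step. The non-zero frequencies, for $\tau=\tau'$.}
We have $\|E'_\tau\|^2\le2\|\theta_\tau\|^2+2\|E_\tau\|^2$. Lemma~\ref{Aq}.i) gives $\|E_\tau\|^2\ll KT^{-4+\eps}$. The bounded overlap gives $\|\theta_\tau\|^2\ll\int_0^1|\theta_\tau|^2$, with an absolute constant. By Lemma~\ref{diag},
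$$\sum_{\tau\in\T}\|E'_\tau\|^2\le C'K\Lambda+o(K),$$
where $C'$ is independent of $\psi$ and $\Omega$.\smallskip

\noindent{\em Fourth step. The non-zero frequencies, for $\tau\ne\tau'$.}
It remains to show that $\sum_{\tau\ne\tau'}\langle E'_\tau,E'_{\tau'}\rangle=o(K)$. Since $1+|\gamma|\le2B/q$, Lemma~\ref{int}.i) shows that the terms with $|c|>T^2$ in \eqref{poisson} add up to $O(K^{-A})$ for every $A$. This leaves $O(T^{12})$ quadruples $(\tau,\tau',c,c')$ with $c,c'\ne0$. Each contributes
$$\ll\frac K{T^4}\Big|\sum_{q\le B}A(q)W(B/q)\Big|,$$
where
$$W(\lambda)=\int_{-\lambda}^\lambda J_{t/s}\Big(\gamma,\frac{\lambda c}{sN}\Big)\overline{J_{t'/s'}\Big(\gamma,\frac{\lambda c'}{s'N}\Big)}\,d\gamma .$$
It suffices to prove that the sum over $q$ is $O(T^{-9})$.

By Lemma~\ref{int}.iii) and the Cauchy--Schwarz inequality, $W(\lambda)\ll\min(1,T/\lambda)$. So the $q\le BT^{-11}$ contribute $O(T^{-10+\eps})$. On $[1,T^{11}]$, differentiation under the integral gives $W'\ll T^{12}$, and $W$ has total variation $O(T^{23})$. By partial summation, it is enough to show that
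\begin{equation}\label{last}
\sum_{x<q\le x'}A(q)\ll T^{-32}\qquad\text{for }BT^{-11}\le x<x'\le B .
\end{equation}

We have $A^\flat(q)\ll T^4/q_1$. Thus the $q$ with $q_1>B^{1/2}$ contribute $O(T^{4+\eps}B^{-1/2})$. For the others, $q_2$ runs through an interval above $y=B^{1/2}T^{-11}=T^{114}$. If $(h,h^*)\ne(0,0)$, then Lemma~\ref{Aq}.ii) bounds their contribution by $O(T^{4+\eps}y^{-1/2})$.

If $h=h^*=0$, then we use Lemma~\ref{Aq}.iii). Split $q_2$ into classes modulo $N$, on which $A^\flat$ is constant, and detect these by characters $\xi$ modulo $N$. By Lemma~\ref{fields}, the character $\chi$ of $\Q(\sqrt{\Delta\Delta'})$ is ramified at a prime not dividing $N$. So no $\chi\xi$ is principal, and Lemma~\ref{char}.i) bounds the contribution by $O(T^{12+\eps}/y)$.

All three bounds are $O(T^{-32})$. This proves \eqref{last} and, in view of \eqref{split}, the proposition.
\end{proof}

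\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\E$ be the set of admissible $k$ for which there are at most $n_0$ points of the required kind. Suppose that $\E$ does not have density zero. Along a sequence $K\to\infty$, the measures
$$\frac1K\sum_{k\in\E,\ |k|\le K}\delta_{(k/K,\,k)}$$
on $[-1,1]\times\widehat\Z$ then converge weakly to a non-zero measure. The set of all integers is equidistributed, so the limit has a density $0\le\phi\le1$. It is supported over the compact set $\prod_pg(\Omega_p)$.\smallskip

\noindent{\em The real place.}
Choose $x_0\ne0$ such that $\phi$ has positive mass over every neighbourhood of $x_0$. If $D(\R)\ne\emptyset$, then $\Delta(1,u)>0$ on some interval, and there $F_{(1,u)}$ takes all real values. We choose a suitable $I$ inside this interval. For large $K$, all points counted by $\Theta$ are then hyperbolic. Indeed, $\Delta(\tau)$ is a non-square by Lemma~\ref{fields}, and $|sv|\gg B$, while $sv_\tau$ is bounded.

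If $D(\R)=\emptyset$, then $F$ is definite, say positive. In this case $g$ is bounded below on $Y(\R)$, whence $x_0>0$. We choose any suitable $I$. In both cases, there is a weight $w$ with $\sigma_\infty(x_0)>0$. Let $\sigma$ be the function belonging to $w$ and $\Omega$. By Lemma~\ref{dens},
$$\beta:=\int\sigma\phi>0 .$$

\noindent{\em The circle method.}
Let $\Omega^{(m)}$ arise from $\Omega$ by dropping the conditions at all $p>m$. This system has a level, and its function satisfies $\sigma^{(m)}\ge\sigma$. Form $\Theta(\alpha)=\sum_kr(k)e(k\alpha)$ with $\Omega^{(m)}$ and an arbitrary $\psi$. Put $\Xi(\alpha)=\sum_{k\in\E,|k|\le K}e(k\alpha)$. Then
$$\sum_{k\in\E,\ |k|\le K}r(k)=\int_{\mathfrak M_P}\Theta\,\overline\Xi+\int_{\mathfrak m_P}\Theta\,\overline\Xi .$$
Along our sequence, $\Xi(a/q+\gamma/K)/K$ converges boundedly to $\widehat\phi(\gamma,a/q)$. By Proposition~\ref{key}.i), the first integral, divided by $K$, tends to
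$$\Lambda\sum_{q\le P}\ \sum_{(a,q)=1}\ \int_{-P}^P\widehat{\sigma^{(m)}}(\gamma,a/q)\,\overline{\widehat\phi(\gamma,a/q)}\,d\gamma .$$
For $P\to\infty$, this tends to $\Lambda\int\sigma^{(m)}\phi\ge\Lambda\beta$, by Plancherel's theorem. To the second integral, we apply the Cauchy--Schwarz inequality, the bound $\int_0^1|\Xi|^2\le3K$, and Proposition~\ref{key}.ii). The result is
\begin{equation}\label{lower}
\liminf\frac1K\sum_{k\in\E,\ |k|\le K}r(k)\ge\Lambda\beta-(3C\Lambda)^{1/2}.
\end{equation}

\noindent{\em The upper bound.}
The points lying in every $\Omega_p$ contribute at most $3n_0$ to the left-hand side of \eqref{lower}. For large $m$, each other point $\tau\otimes v$ reduces to a point of $Z$ modulo some $p>m$. Let the lines of $Z$ be spanned by the vectors $\tau_i\otimes v_i$, with $\tau_i$ and $v_i$ primitive. Then either $p\mid v$, or $p$ divides both $\det(\tau,\tau_i)$ and $\det(v,v_i)$ for some $i$.

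Since $v\ne0$, the first case occurs for $O(T^2\cdot(B/Tp)^2)$ pairs $(\tau,v)$. In the second, $p\ll T$ because $\tau\ne\pm\tau_i$, and there are $O((T^2/p)\cdot(B/T)^2/p)$ pairs. The total over $p>m$ is $O(K/m)$, with a constant independent of $m$.

As $C$ does not depend on $m$, we may let $m\to\infty$ and obtain
$$\Lambda\beta\le3n_0+(3C\Lambda)^{1/2}.$$
But $\psi$ can be chosen to make $\Lambda$ arbitrarily large, without changing $\beta$ or $C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
After scaling $f_1$, we may assume that the $l_i$ have integral coefficients. The map $x\mapsto(l_0(x),\dots,l_3(x))$ identifies the quadric $f_1=0$ with $Y$. It takes the class of $\mathbf a$ modulo $N$ onto a coset of a lattice of finite index in $\Z^4$. This coset defines a system $\Omega$ of some level $N'$.

In the new coordinates, $mf_2=g+m'$, for integers $m\ge1$ and $m'$ and a polynomial $g$ as in Section~\ref{cone}. The preimage of a set of density zero under $k\mapsto mk-m'$ has density zero. So i) follows from Theorem~\ref{main}. For ii), combine that theorem with Facts~\ref{facts}.ii) and Lemma~\ref{dense}, applied modulo $N'$.
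\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The surface $X$ is the blow-up of $\Pb^1\times\Pb^1$ in $8-d\ge1$ rational points $P_i$. Its coordinates correspond to a basis of the forms of bidegree $(2,2)$ vanishing at the $P_i$. After a common scaling, we view these as integral quadratic forms $\mathbf G=(G_0,\dots,G_d)$ on $Y$. The hyperplane section is non-singular, hence irreducible, so it maps isomorphically onto the curve $D\colon G_d=0$. We may therefore take $g=G_d$. As $P_1\in D$, this form takes all real values on $Y(\R)$. Let $Z\subset Y$ be the cone over the $P_i$.

Choose a finite set $S$ of primes, containing the divisors of $6N$, such that the following holds for $p\notin S$. The $P_i$ are distinct modulo $p$, and the $G_j$ generate the ideal sheaf of their union over $\Z_p$. Moreover, $D$ has good reduction and an $\mathbb F_p$-point different from the $P_i$.

For $0\ne\lambda\in\Z_p$, put
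$$\Omega_p(\lambda)=\{y\in Y(\Z_p)\mid\mathbf G(y)/\lambda\text{ is integral, primitive, and}\equiv\mathbf a\bmod N\}.$$
This set is open and closed. Let $V_p(\lambda)=\lambda^{-1}G_d(\Omega_p(\lambda))\setminus\{0\}$. Scaling $y$ by units shows that $V_p(\lambda)$ is open, and that it depends only on $\lambda$ modulo squares of units.

The set of $n\in\Z_p$ for which the conditions of the theorem are soluble over $\Z_p$ is compact. If $n\ne0$, then a solution can be moved off the exceptional lines without changing $x_d=n$. So $n$ lies in some $V_p(\lambda)$. At the cost of a set of arbitrarily small upper density, we may restrict to integers $n$ whose valuations at the $p\in S$ are bounded. By compactness, the locally soluble ones then lie in finitely many sets $\prod_{p\in S}V_p(\lambda_p)$. It suffices to treat one such set.

By Dirichlet's theorem, there is a prime $\ell\notin S$ such that
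$$m=\ell\prod_{p\in S}p^{\nu_p(\lambda_p)}$$
differs from $\lambda_p$ by the square of a unit, for each $p\in S$. Put $\Omega_p=\Omega_p(m)$ for all $p$. For $p\notin S\cup\{\ell\}$, this is the set of points whose reduction is not on $Z$. Thus $\Omega$ is a system of local conditions. We check that $k=mn$ is admissible.

For $p\in S$, this holds by construction. Let $p\notin S\cup\{\ell\}$. If $p\nmid k$, then $k$ is represented over $\Z_p$ by any $F_\tau$ with $p\nmid\Delta(\tau)$. If $p\mid k$, then we apply Hensel's lemma at a point of $D(\mathbb F_p)$ different from the $P_i$.

For $p=\ell$, work in an affine chart around $P_1$. Complete the local equation $F$ of $D$ to coordinates $(F,z)$ along the section $P_1$. They identify the residue disc of $P_1$ with $(\ell\Z_\ell)^2$, and they generate the same ideal as the $G_j$. The point with $F=k$ and $z=\ell$ yields $y\in\Omega_\ell$ with $G_d(y)=k$.

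For almost all of the $n$ considered, Theorem~\ref{main} now provides an integral point $y$ lying in every $\Omega_p$, with $G_d(y)=mn$. The vector $x=\mathbf G(y)/m$ is as required.
\end{proof}

\section{Examples}\label{exs}

\begin{ex}
Almost every positive integer that is a sum of three squares is also of the form
$$a^2+b^2+c^2+2d^2,\qquad\text{for integers with }ad=bc .$$
Here all the surfaces are bounded.
\end{ex}

\begin{proof}
One has $F=(s^2+t^2)v_1^2+(s^2+2t^2)v_2^2$. The form $\Delta=-4(s^2+t^2)(s^2+2t^2)$ has no repeated factor modulo any odd prime $p$. So $D$ has good reduction at $p$, and a point over $\mathbb F_p$. By Hensel's lemma, $F$ represents all of $p\Z_p$. The units are represented by $v_1^2+v_2^2$.

A positive integer not of the form $4^i(8j+7)$ is a square in $\Z_2$ times one of $1,2,5,10,3,6,14$. The first four are values of $v_1^2+v_2^2$, the next two of $v_1^2+2v_2^2$, and the last one of $2v_1^2+3v_2^2$. Theorem~\ref{A} applies.
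\end{proof}

\begin{ex}
The exceptional set in Theorem~\ref{A} need not be empty. The system
$$X_0X_3=X_1X_2,\qquad 2X_0^2+3X_1^2+5X_2^2+7X_3^2=1$$
has a non-singular curve at infinity and no integral solution. It is soluble over $\R$. For odd $p$, one of $2X_0^2+3X_1^2$ and $5X_2^2+7X_3^2$ represents $1$ over $\Z_p$. Over $\Z_2$, there is the solution $(1,1,1,1)/\sqrt{17}$.
\end{ex}

\end{document}
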